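\documentclass[3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cpo}{\mathbf{Cpo}}
\newcommand{\Sier}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\wA}{\widetilde{A}}

\begin{document}

\begin{frontmatter}
\title{Unwinding Dinatural Transformations: Least Fixed Points and Full Completeness over Cpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least fixed point operator is a dinatural transformation. In 1993 Simpson showed that this property characterises it in many categories of algebraic and continuous domains, and fails to do so for continuous lattices. The category of all cpos was not covered. We prove that the characterisation holds there, and hence that this category has exactly one trace for its cartesian structure.

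More generally, we determine the dinatural transformations over cpos between any two simple types: they are exactly the denotations of the possibly infinite $\eta$-long normal $\lambda$-terms. If dinaturality is required only for strict maps, one obtains exactly the B\"ohm trees, and these transformations always compose.

The proof starts from McCusker and Santamaria's reading of dinaturality as the firing of transitions in a Petri net, a method which needs the net to be acyclic. We construct a countable complete lattice by means of which any list of arguments, however much feedback it contains, becomes the supremum of a chain of acyclic ones.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A recursive definition usually has many solutions, and denotational semantics selects the least. It is natural to ask whether this selection is forced by the laws that recursion has to obey. One such law is
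\begin{equation}\label{eq:rolling}
Y_B(h\circ u)=h\bigl(Y_A(u\circ h)\bigr)\qquad\text{for all } h\colon A\to B \text{ and } u\colon B\to A .
\end{equation}
It says that the family $Y_A\colon[A\to A]\to A$ is a \emph{dinatural transformation} in the sense of Dubuc and Street~\cite{DS}. The least fixed point operator satisfies it~\cite{BFSS,Mulry}, and any family that satisfies it is a fixed point operator. Plotkin's well-known characterisation of least fixed points by uniformity (see~\cite{AJ,SP}) is an implication, and refers to a distinguished class of strict maps. By contrast, \eqref{eq:rolling} is an equation that makes sense in any cartesian closed category. Does it determine $Y$?

Simpson~\cite{Simpson} showed that the answer depends on the category. He gave a mild sufficient condition for uniqueness on a cartesian closed full subcategory of the algebraic cpos, and transferred it by retractions to the associated categories of continuous cpos. He also showed that uniqueness fails in cartesian closed full subcategories of the continuous lattices. These results concern cpos in which elements can be approximated from below. They leave out the most basic category of the subject, that of all cpos, and to our knowledge the question has remained open there.

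Behind this question lies a wider one. Bainbridge, Freyd, Scedrov and Scott~\cite{BFSS} proposed dinaturality as a mathematical account of polymorphism, and Girard, Scedrov and Scott~\cite{GSS} proved that every simply typed $\lambda$-term denotes a dinatural transformation. The converse, \emph{full completeness}, asks that every dinatural transformation be denoted by a term. Theorems of this kind are known for fragments of linear logic~\cite{BS}, and dinaturality has been related to typability in syntactic models~\cite{Lataillade,Pistone}. In domain theory, definability has instead been characterised by much stronger conditions, such as invariance under Kripke logical relations~\cite{OR}.

In this article we answer both questions for cpos. We prove that the dinatural transformations between simple types are exactly the denotations of the $\eta$-long normal terms, provided that these terms are allowed to be infinite. The type $(X\to X)\to X$ has just one such term, $\lambda f.\,f(f(f(\cdots)))$, so the least fixed point operator is the only solution of~\eqref{eq:rolling}.

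Our starting point is the work of McCusker and Santamaria~\cite{MS}. They regard the morphism in a dinaturality equation as a token in a Petri net, and each use of the equation as the firing of a transition. In an acyclic net the transitions can be fired one after the other until the tokens have left it; this gives their proof of Petri\'c's theorem~\cite{Petric} on composites of dinatural transformations. The argument of $Y$ is a loop, so it is exactly the kind of configuration that this method cannot reach. We use the method, rather than the theorem, and supply the missing acyclicity by a limit. Every cpo $A$ is a retract of $[J\to A]$, for a certain fixed lattice $J$, and on this larger cpo any list of arguments is the supremum of a chain of arguments without feedback. What we learn in the acyclic case then passes to the limit by continuity.

Some other ingredients have well-known ancestors. Indexing values by a clock is the idea of step-indexing and of guarded domain theory~\cite{AM,BMSS}. The order on our clock $J$ is in the style of Johnstone's non-sober dcpo~\cite{Johnstone}. The pair of maps in Definition~\ref{def:layered} has the shape of those used in normalisation by evaluation~\cite{BSch}. Proving definability by extracting a head variable and iterating is the standard scheme of game semantics~\cite{Abramsky,HO}. What is new here is a clock whose terminating ticks converge to a tick that loses no information, and the derivation of the whole scheme from dinaturality alone.

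Section~\ref{sec:trees} states the main theorem and proves its easy half. Section~\ref{sec:acyclic} constructs the acyclic approximations, and Section~\ref{sec:complete} completes the proof. In Section~\ref{sec:consequences} we draw the consequences for fixed points, traces and composition, and show that the theorem fails if one keeps only Scott domains.

\paragraph{Notations}
A \emph{cpo} is a directed-complete poset with a least element $\bot$. Maps are Scott-continuous unless stated otherwise, and are \emph{strict} if they preserve $\bot$. We write $\Cpo$ for the category of cpos and all continuous maps, $[A\to B]$ for the function space, $\one$ for the one-point cpo and $\Sier$ for $\{\bot<\top\}$. The least fixed point of $f$ is $\mu f$. Composition is often denoted by juxtaposition. The only limits that we take in $\Cpo$ are countable, and our results on $\Cpo$ hold, with the same proofs, for $\omega$-complete posets and $\omega$-continuous maps.

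We fix finitely many type variables $X_1,\dots,X_r$. When used as arguments of a type, $A$ and $B$ stand for $r$-tuples of cpos, with components $A_v$ and $B_v$, and $h\colon A\to B$ stands for an $r$-tuple of maps. Such a tuple is strict if all its components are.

\section{Dinatural transformations and B\"ohm trees}\label{sec:trees}

An \emph{arrow type} is built from the type variables by means of $\to$, and a \emph{context} is a finite list of arrow types. Every arrow type can be written uniquely as $T_1\to\dots\to T_m\to X_v$. We abbreviate this to $\Delta\to X_v$, where $\Delta=(T_1,\dots,T_m)$, and we call $X_v$ its \emph{target}.

\begin{definition}
Arrow types and contexts denote functors $(\Cpo^{\mathrm{op}})^r\times\Cpo^r\to\Cpo$. A context denotes the product of its entries, and
\[
(\Delta\to X_v)(A,B)=[\Delta(B,A)\to B_v],\qquad
(\Delta\to X_v)(f,g)(x)=g_v\circ x\circ\Delta(g,f)
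\]
for $f\colon A'\to A$ and $g\colon B\to B'$. We write $\Gamma(A)$ for $\Gamma(A,A)$.
\end{definition}

A simple type that also involves products and the unit type is naturally isomorphic to a context, so nothing is lost by working with contexts only.

\begin{definition}\label{def:dinatural}
A \emph{transformation} $\phi\colon\Gamma\to\Delta$ is a family of continuous maps $\phi_A\colon\Gamma(A)\to\Delta(A)$. It is \emph{dinatural with respect to} $h\colon A\to B$ if the following hexagon commutes:
\[
\begin{tikzcd}[row sep=1em]
& \Gamma(A)\ar[r,"\phi_A"] & \Delta(A)\ar[dr,"{\Delta(1,h)}"] \\
\Gamma(B,A)\ar[ur,"{\Gamma(h,1)}"]\ar[dr,"{\Gamma(1,h)}"'] & & & \Delta(A,B)\\
& \Gamma(B)\ar[r,"\phi_B"'] & \Delta(B)\ar[ur,"{\Delta(h,1)}"']
\end{tikzcd}
\]
It is \emph{dinatural} if this holds for all $h$, and \emph{$\bot$-dinatural} if it holds for all strict $h$.
\end{definition}

Since the components of $h$ can be applied one at a time, it is equivalent to ask for dinaturality in each variable separately. For $\theta\colon\Gamma\to X_o$ the hexagon reads
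\begin{equation}\label{eq:fire}
h_o\bigl(\theta_A(\Gamma(h,1)u)\bigr)=\theta_B(\Gamma(1,h)u)\qquad\text{for all } u\in\Gamma(B,A).
\end{equation}
If the entries of $\Delta$ are $\Gamma_l\to X_{o_l}$, then uncurrying identifies $\phi\colon\Gamma\to\Delta$ with a list of transformations $\phi^l\colon(\Gamma,\Gamma_l)\to X_{o_l}$. The hexagon for $\phi$ commutes exactly when~\eqref{eq:fire} holds for every $\phi^l$. It is therefore enough to classify transformations into a type variable.

Following~\cite{MS}, we think of $h$ as a token, and we say that $\Gamma(h,1)u$ \emph{fires} to $\Gamma(1,h)u$ along $h$. Before the firing the token sits on the negative occurrences of the variables in $\Gamma$, and afterwards it sits on the positive ones.

\begin{example}\label{ex:loop}
Let $\Gamma=(X\to X)$. Then $uh$ fires to $hu$, and~\eqref{eq:fire} is~\eqref{eq:rolling}. Taking $u=\id$ shows that $Y(f)$ is a fixed point of $f$.
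\end{example}

\begin{example}\label{ex:retract}
Let $\iota\colon A\to B$ and $p\colon B\to A$ satisfy $p\iota=\id$. Every $a\in\Gamma(A)$ fires to $\Gamma(p,\iota)a$ along $\iota$, as we see by taking $u=\Gamma(p,1)a$.
\end{example}

\paragraph{B\"ohm trees}
We name the entries of a context $\Gamma=(T_1,\dots,T_n)$ by variables $x_1,\dots,x_n$, and we write $T_i=\Delta_i\to X_{t(i)}$.

\begin{definition}
A \emph{B\"ohm tree} $\Gamma\vdash M\colon X_o$ is a possibly infinite tree of one of the forms
\[
\bot\qquad\text{or}\qquad x_i(\lambda\vec y_1.M_1)\cdots(\lambda\vec y_m.M_m).
\]
In the second form $t(i)=o$, the entries of $\Delta_i$ are $\Gamma_l\to X_{o_l}$ for $1\le l\le m$, and $\Gamma,\Gamma_l\vdash M_l\colon X_{o_l}$ is again a B\"ohm tree, with $\vec y_l$ naming the entries of $\Gamma_l$. The tree is \emph{total} if $\bot$ does not occur in it.
\end{definition}

The truncations of $M$ are defined by $M|_0=\bot$, $\bot|_{n}=\bot$ and
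\[
\bigl(x_i(\lambda\vec y_1.M_1)\cdots(\lambda\vec y_m.M_m)\bigr)|_{n+1}=x_i(\lambda\vec y_1.M_1|_n)\cdots(\lambda\vec y_m.M_m|_n).
\]
They are finite terms, whose usual denotations form an increasing chain. We put $\sem M_A=\bigvee_n\sem{M|_n}_A$. By continuity, a tree of the second form satisfies
\begin{equation}\label{eq:unfold}
\sem M_A(a)=a_i\bigl((\lambda y.\,\sem{M_l}_A(a,y))_{l}\bigr).
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
The assignment $M\mapsto\sem M$ is a bijection between the B\"ohm trees $\Gamma\vdash M\colon X_o$ and the $\bot$-dinatural transformations $\Gamma\to X_o$ over $\Cpo$. It restricts to a bijection between the total B\"ohm trees and the dinatural transformations.
\end{theorem}

The proof occupies the next two sections. We first check that the assignment is well defined; for finite total trees this is an instance of the theorem of~\cite{GSS}.

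\begin{proposition}\label{prop:sound}
The transformation $\sem M$ is $\bot$-dinatural, and it is dinatural if $M$ is total.
\end{proposition}
\begin{proof}
Fix $h\colon A\to B$. For $\Gamma\vdash M\colon X_o$ and $u\in\Gamma(B,A)$, put
\[
L_n(M,u)=h_o\bigl(\sem{M|_n}_A(\Gamma(h,1)u)\bigr),\qquad
R_n(M,u)=\sem{M|_n}_B(\Gamma(1,h)u).
\]
If $M$ has head variable $x_i$ and subtrees $M_l$, unfolding the action of the types on $h$ gives
\[
L_{n+1}(M,u)=h_ou_i\bigl((\lambda w.\,L_n(M_l,(u,w)))_l\bigr),\qquad
R_{n+1}(M,u)=h_ou_i\bigl((\lambda w.\,R_n(M_l,(u,w)))_l\bigr),
\]
where $w$ ranges over $\Gamma_l(B,A)$. If $h$ is strict, then $L_n=R_n=\bot$ whenever $n=0$ or $M=\bot$, so $L_n=R_n$ by induction. If $h$ is arbitrary and $M$ is total, then $R_0=\bot\le L_0=h_o(\bot)\le R_1$, so $R_n\le L_n\le R_{n+1}$ by induction. In both cases the two chains have the same supremum, which is~\eqref{eq:fire}.
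\end{proof}

\section{Acyclic approximations}\label{sec:acyclic}

The net of Example~\ref{ex:loop} has one transition, the variable $X$, and one place, the argument, which is both its input and its output. A token that is fired comes straight back. We wish to replace this loop by a chain of copies of the argument, each reading from the next, with the last reading from nothing. Such a chain forgets everything beyond a certain depth. The difficulty is to make longer and longer chains converge, on one fixed cpo, to a copy of the original loop.

\paragraph{The clock}
Consider finite words of positive integers, ordered by
\[
s\le t\iff |t|\le|s|\ \text{ and }\ s_l\le t_l\ \text{ for all } l\le|t|.
\]
Thus one moves upwards by deleting final entries and raising the remaining ones. The empty word is the greatest element $\top$.

\begin{definition}
A word is \emph{live} if every non-empty block of consecutive entries contains an entry greater than the length of the block. Let $U$ be the poset of live words, and let $J$ be $U$ with a least element $\bot$ added. For $k\ge1$ define $j_k\colon J\to J$ by letting $j_k(s)$ be the concatenation $ks$ if $s\in U$ and $ks$ is live, and $\bot$ otherwise.
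\end{definition}

\begin{lemma}\label{lem:clock}
The poset $J$ is a countable complete lattice, and the maps $j_k$ are strict and continuous. Moreover:
\begin{enumerate}
\item $j_1\le j_2\le\cdots$, and $j_\infty=\bigvee_kj_k$ sends every element of $U$ to $\top$;
\item $j_k^n(\top)=\bot$ if and only if $n\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word above a live word is live. Hence $j_k(s)$ is monotone in both $s$ and $k$.

Let $S\subseteq U$ be non-empty, and let $n$ be the least length of its members. Let $m\le n$ be the largest number such that, for each $l\le m$, the $l$-th entries of the members of $S$ are bounded. Let $t$ be the word of length $m$ formed by their maxima. It is an upper bound of $S$, so it is live. Any other upper bound has length at most $m$ and lies above $t$. So $t=\bigvee S$, and $J$ is a complete lattice.

For continuity, suppose that $S$ is directed and that $t\notin S$. By directedness, the members of $S$ that have length $n$ and begin with $t$ are cofinal. Hence $m<n$, and the $(m+1)$-th entries of these members are unbounded. If $kt$ is not live, then $j_k(t)=\bot$ and there is nothing to prove. Suppose that $kt$ is live, and let $s$ be one of these members with $s_{m+1}>n+1$. A block of $ks$ lies within $s$, or lies within $kt$, or contains the entry $s_{m+1}$. So $ks$ is live. By the description of suprema, the words $ks$ obtained in this way have supremum $kt$, as required.

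If $s$ is live, so is $ks$ for every $k>|s|+1$. The first entries of these words are unbounded, so their supremum is $\top$. Finally, the word consisting of $n$ copies of $k$ is live exactly when $n<k$.
\end{proof}

Each $j_k$ therefore runs down to $\bot$ in at most $k$ steps, whereas their supremum never runs down from a live word. Note that $U$ is Scott-open in $J$.

\paragraph{Layered arguments}
For a cpo $A$ put $\wA=[J\to A]$, and do the same componentwise for tuples. Define strict maps $\iota\colon A\to\wA$ and $p\colon\wA\to A$ by
\[
\iota(x)(s)=\begin{cases}x& s\in U\\ \bot& s=\bot,\end{cases}\qquad p(\varphi)=\varphi(\top).
\]
Then $p\iota=\id$. Before the general construction, we look at the loop.

\begin{example}\label{ex:unwind}
Given $f\colon A\to A$, define $f_k\colon\wA\to\wA$ by $f_k(\varphi)(s)=f(\varphi(j_ks))$ for $s\in U$, and $f_k(\varphi)(\bot)=\bot$. The value at $s$ is computed from the value at $j_ks$, so the dependencies have no cycle. Those that lead to $\top$ form the chain
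\[
\begin{tikzcd}[column sep=2em]
\bot\ar[r,"f"] & j_k^{k-1}\top\ar[r,"f"] & \cdots\ar[r,"f"] & j_k\top\ar[r,"f"] & \top .
\end{tikzcd}
\]
Consequently every fixed point of $f_k$ has the value $f^k(\bot)$ at $\top$. On the other hand, $\bigvee_kf_k=\iota fp$ by Lemma~\ref{lem:clock}. If $Y$ is dinatural, then $Y(\iota fp)=\iota(Y(f))$, and the continuity of $Y$ gives
\[
Y(f)=Y(\iota fp)(\top)=\bigvee_kY(f_k)(\top)=\bigvee_kf^k(\bot)=\mu f .
\]
This already proves the uniqueness of the dinatural fixed point operator.
\end{example}

At higher types an argument supplies further functions to its own arguments, and these have to be put on the clock as well. We also allow $U$ to be replaced by any open set, which will record the layers that have not yet been fired away.

\begin{definition}\label{def:layered}
Let $j\colon J\to J$ be continuous and let $V\subseteq J$ be Scott-open. For each arrow type $T$ we define maps
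\[
e=e^{j,V}\colon T(A)\to T(\wA),\qquad r=r^{j,V}\colon T(\wA)\to[J\to T(A)]
\]
by induction, extending them componentwise to contexts. For $T=\Delta\to X_v$,
\[
e(x)(z)(s)=\begin{cases}x\bigl(r(z)(js)\bigr)& s\in V\\ \bot& s\notin V,\end{cases}
\qquad\qquad
r(z)(s)(x)=z\bigl(e(x)\bigr)(s).
\]
In the first equation $z\in\Delta(\wA)$, and in the second $x\in\Delta(A)$.
\end{definition}

These formulae use only application, abstraction and the test $s\in V$. So $e$ and $r$ are continuous, and they depend continuously on $j$.

\begin{lemma}\label{lem:limit}
For every $a\in\Gamma(A)$, the elements $e^{j_k,U}(a)$ form an increasing chain with supremum $\Gamma(p,\iota)a$.
\end{lemma}
\begin{proof}
By continuity in $j$, the supremum is $e^{j_\infty,U}(a)$. We show by induction on $T$ that $e^{j_\infty,U}(x)=T(p,\iota)x$ and $r^{j_\infty,U}(z)(\top)=T(\iota,p)z$. Let $T=\Delta\to X_v$. Since $j_\infty(s)=\top$ on $U$, the induction hypothesis turns the two defining equations into
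\[
e(x)=\iota_v\circ x\circ\Delta(\iota,p),\qquad r(z)(\top)=p_v\circ z\circ\Delta(p,\iota),
\]
which is the claim.
\end{proof}

\paragraph{Firing the layers}
Precomposition with $j$ is a token that can be fired through a layered argument. Each firing removes one layer.

\begin{lemma}\label{lem:firing}
Let $h\colon\wA\to\wA$ be the strict map $\varphi\mapsto\varphi\circ j$, and let $V'=j^{-1}(V)$. For every $a\in\Gamma(A)$, the element $e^{j,V}(a)$ fires to $e^{j,V'}(a)$ along $h$.
\end{lemma}
\begin{proof}
Write $\hat e=e^{\id,V}$ and $\hat r=r^{\id,V}$. We prove the following four equations by simultaneous induction on $T$; the two on the left give the lemma, with $u=\hat e(a)$.
\begin{align*}
T(h,1)\,\hat e(x)&=e^{j,V}(x), & \hat r\bigl(T(1,h)z\bigr)(s)&=r^{j,V}(z)(js),\\
T(1,h)\,\hat e(x)&=e^{j,V'}(x), & \hat r\bigl(T(h,1)z\bigr)(s)&=r^{j,V'}(z)(s).
\end{align*}
Let $T=\Delta\to X_v$, so that $T(h,1)y=y\circ\Delta(1,h)$ and $T(1,h)y=h_v\circ y\circ\Delta(h,1)$. By the induction hypothesis for $\Delta$,
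\begin{align*}
\bigl(T(h,1)\hat e(x)\bigr)(z)(s)&=x\bigl(\hat r(\Delta(1,h)z)(s)\bigr)=x\bigl(r^{j,V}(z)(js)\bigr)&&\text{if } s\in V,\\
\bigl(T(1,h)\hat e(x)\bigr)(z)(s)&=x\bigl(\hat r(\Delta(h,1)z)(js)\bigr)=x\bigl(r^{j,V'}(z)(js)\bigr)&&\text{if } js\in V,
\end{align*}
and in each line the left-hand side is $\bot$ when the condition fails. Similarly,
\begin{align*}
\hat r\bigl(T(1,h)z\bigr)(s)(x)&=z\bigl(\Delta(h,1)\hat e(x)\bigr)(js)=z\bigl(e^{j,V}(x)\bigr)(js),\\
\hat r\bigl(T(h,1)z\bigr)(s)(x)&=z\bigl(\Delta(1,h)\hat e(x)\bigr)(s)=z\bigl(e^{j,V'}(x)\bigr)(s).\qedhere
\end{align*}
\end{proof}

It follows that no continuous observation of the arguments survives firing.

\begin{proposition}\label{prop:invariant}
Let $F$ be a cpo, and let $I_A\colon\Gamma(A)\to F$ be a family of continuous maps such that $I_A(a)=I_B(b)$ whenever $a$ fires to $b$ along a strict map. Then $I_A(a)$ depends neither on $A$ nor on $a$.
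\end{proposition}
\begin{proof}
By Example~\ref{ex:retract} and Lemma~\ref{lem:limit},
\[
I_A(a)=I_{\wA}\bigl(\Gamma(p,\iota)a\bigr)=\bigvee_kI_{\wA}\bigl(e^{j_k,U}(a)\bigr).
\]
Since $j_k^k$ is constantly $\bot$, the inverse image of $U$ under it is empty. So $k$ applications of Lemma~\ref{lem:firing} take $e^{j_k,U}(a)$ to $e^{j_k,\emptyset}(a)=\bot$. Hence $I_A(a)=I_{\wA}(\bot)$. Finally, let $\one$ denote also the tuple of one-point cpos. Both $\Gamma(\one)$ and $\Gamma(\wA,\one)$ are singletons, and the element $*$ of $\Gamma(\one)$ fires to $\bot\in\Gamma(\wA)$ along the strict map $\one\to\wA$. Thus $I_A(a)=I_\one(*)$.
\end{proof}

\section{Full completeness of dinaturality}\label{sec:complete}

We now read a B\"ohm tree off a transformation. Until the proof of the main theorem, we fix a $\bot$-dinatural $\theta\colon\Gamma\to X_o$. As before, the entries of $\Gamma$ are $\Delta_i\to X_{t(i)}$, and we put $K=\{i\mid t(i)=o\}$. Our aim is the following.

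\begin{proposition}\label{prop:head}
Exactly one of the following holds:
\begin{enumerate}
\item $\theta_A(a)=\bot$ for all $A$ and $a$;
\item there are $i\in K$ and a $\bot$-dinatural $\psi\colon\Gamma\to\Delta_i$ such that $\theta_A(a)=a_i(\psi_A(a))$ for all $A$ and $a$.
\end{enumerate}
In the second case $i$ and $\psi$ are unique. If $\theta$ is dinatural, then the second case holds and $\psi$ is dinatural.
\end{proposition}

\paragraph{Recording the outermost call}
The plan is to attach to each value of type $X_o$ a record of the call that produced it. For a tuple $A$ and a cpo $Y$, let $A[Y]$ be the tuple obtained by replacing $A_o$ with $A_o\times Y$, and let $\pi\colon A[Y]\to A$ be the projection. For a map $d\colon A_o\to Y$, let $\sigma_d\colon A\to A[Y]$ be $\langle\id,d\rangle$ in position $o$ and the identity elsewhere. Thus $\pi\sigma_d=\id$.

\begin{definition}
Let $a\in\Gamma(A)$, let $b=(b_i\colon\Delta_i(A)\to Y)_{i\in K}$ be a family of maps, and let $d\colon A_o\to Y$. Define $(a,b)^d\in\Gamma(A[Y])$ by
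\[
(a,b)^d_i=\langle a_i,b_i\rangle\circ\Delta_i(\sigma_d,\pi),
\]
where, here and below, the second member of such a pair is omitted when $i\notin K$. We denote by $\Theta(a,b,d)\in Y$ the second component of $\theta_{A[Y]}\bigl((a,b)^d\bigr)$.
\end{definition}

Take $Y=A_o$ and $d=\id$. Then $(a,(a_i)_{i\in K})^{\id}=\Gamma(\pi,\sigma_{\id})a$, and $\sigma_{\id}$ is strict. So Example~\ref{ex:retract} gives
\begin{equation}\label{eq:diagonal}
\theta_A(a)=\Theta\bigl(a,(a_i)_{i\in K},\id\bigr).
\end{equation}
The other properties of $\Theta$ all come from a single firing.

\begin{lemma}\label{lem:record}
Let $h\colon A\to B$ and $g\colon Y\to Z$ be strict, and let $d\colon A_o\to Y$ and $d'\colon B_o\to Z$ satisfy $gd=d'h_o$. For all $u\in\Gamma(B,A)$ and $(v_i\colon\Delta_i(A,B)\to Y)_{i\in K}$,
\[
g\Bigl(\Theta\bigl(\Gamma(h,1)u,\ (v_i\Delta_i(1,h))_i,\ d\bigr)\Bigr)
=\Theta\bigl(\Gamma(1,h)u,\ (gv_i\Delta_i(h,1))_i,\ d'\bigr).
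\]
If $\theta$ is dinatural, then $h$ and $g$ need not be strict.
\end{lemma}
\begin{proof}
Let $H\colon A[Y]\to B[Z]$ be $h_o\times g$ in position $o$ and $h$ elsewhere. Then $\pi H=h\pi$ and $H\sigma_d=\sigma_{d'}h$. Define $w\in\Gamma(B[Z],A[Y])$ by
\[
w_i=\langle u_i,v_i\rangle\circ\Delta_i(\sigma_d,\pi)\colon\ \Delta_i(A[Y],B[Z])\to A[Y]_{t(i)}.
\]
By functoriality of $\Delta_i$ and the two equations for $H$,
\begin{align*}
(\Gamma(H,1)w)_i&=w_i\circ\Delta_i(1,H)=\langle u_i,v_i\rangle\circ\Delta_i(1,h)\circ\Delta_i(\sigma_d,\pi),\\
(\Gamma(1,H)w)_i&=H_{t(i)}\circ w_i\circ\Delta_i(H,1)=\langle h_{t(i)}u_i,gv_i\rangle\circ\Delta_i(h,1)\circ\Delta_i(\sigma_{d'},\pi).
\end{align*}
These are the arguments to which $\theta$ is applied on the two sides of the claim. The claim is therefore the second component of~\eqref{eq:fire} for $H$ and $w$.
\end{proof}

\paragraph{The universal record}
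Let $Y_A$ be the disjoint union of the cpos $\Delta_i(A)$, for $i\in K$, and of $A_o$, with a new least element added. Call the injections $\inj_i$ and $\inj_\star$, and put
\[
\eta_A(a)=\Theta\bigl(a,(\inj_i)_i,\inj_\star\bigr)\in Y_A .
\]
This is continuous in $a$. Any $b$ and $d$ with codomain $Y$ induce a strict map $[b,d]\colon Y_A\to Y$, and Lemma~\ref{lem:record} with $h=\id$ gives
\begin{equation}\label{eq:universal}
\Theta(a,b,d)=[b,d]\bigl(\eta_A(a)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:head}]
Let $F$ be the flat cpo on $K\cup\{\star\}$. Let $c_i$, for $i\in K$, and $c_\star$ be the constant maps into $F$ with values $i$ and $\star$, and write $c=(c_i)_{i\in K}$. Put $\tau_A(a)=\Theta(a,c,c_\star)$. By~\eqref{eq:universal}, this names the summand of $Y_A$ that contains $\eta_A(a)$, and it is $\bot$ exactly when $\eta_A(a)=\bot$. By Lemma~\ref{lem:record} with $g=\id$, it is invariant under firing along strict maps. Proposition~\ref{prop:invariant} now shows that it has a constant value $\tau$.

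We claim that $\tau\ne\star$. For $A=\one$ every $\Delta_i(A)$ is a singleton, so $(*,c)^d$ does not depend on $d$. Hence $\tau=\Theta(*,c,c_\star)=\Theta(*,c,\bot)$. If $\tau$ were $\star$, the last term would be $\bot$ by~\eqref{eq:universal}, a contradiction.

If $\tau=\bot$, then~\eqref{eq:diagonal} and~\eqref{eq:universal} give the first case. Otherwise $\tau=i\in K$. Then $\eta_A=\inj_i\circ\psi_A$ for a continuous map $\psi_A\colon\Gamma(A)\to\Delta_i(A)$, and
\[
\Theta(a,b,d)=b_i(\psi_A(a)).
\]
In particular $\theta_A(a)=a_i(\psi_A(a))$, by~\eqref{eq:diagonal}. Given a strict $h\colon A\to B$, apply Lemma~\ref{lem:record} with $Y=Z=\Delta_i(A,B)$, with $g$ and $v_i$ the identity, and with $d$, $d'$ and the other members of $v$ constantly $\bot$. It yields
\[
\Delta_i(1,h)\,\psi_A(\Gamma(h,1)u)=\Delta_i(h,1)\,\psi_B(\Gamma(1,h)u),
\]
so $\psi$ is $\bot$-dinatural.

If $\theta$ is dinatural, the last argument applies to every $h$. It remains in this case to exclude $\tau=\bot$. Let $g\colon F\to\Sier$ be constantly $\top$, and let $g'$ be the strict map that agrees with $g$ away from $\bot$. These have the same composites with the $c_i$ and with $c_\star$. Lemma~\ref{lem:record}, with $h=\id$, therefore gives $g(\tau)=g'(\tau)$, that is, $\tau\ne\bot$.

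For uniqueness, suppose that $\theta_A(a)=a_i(\psi_A(a))$ for some $i\in K$ and some $\bot$-dinatural $\psi$. Given $a$, $b$ and $d$, define $w\in\Gamma(A,A[Y])$ by $w_l=\langle a_l,b_l\rangle\circ\Delta_l(\sigma_d,1)$. Then $\Gamma(\pi,1)w=(a,b)^d$ and $\Gamma(1,\pi)w=a$. Since $\pi$ is strict,
\[
\Delta_i(1,\pi)\,\psi_{A[Y]}\bigl((a,b)^d\bigr)=\Delta_i(\pi,1)\,\psi_A(a).
\]
Applying $\Delta_i(\sigma_d,1)$ gives $\Delta_i(\sigma_d,\pi)\,\psi_{A[Y]}((a,b)^d)=\psi_A(a)$, and so $\Theta(a,b,d)=b_i(\psi_A(a))$. Thus $\eta_A=\inj_i\circ\psi_A$. As $\eta$ is defined from $\theta$ alone, this determines $i$ and $\psi$. It also excludes the first case, in which $\eta_A$ is constantly $\bot$.
\end{proof}

\paragraph{From head variables to trees}
Iterating Proposition~\ref{prop:head} produces a B\"ohm tree. This does not yet show that the tree denotes $\theta$: in Example~\ref{ex:loop}, it only says that $Y(f)$ is \emph{some} fixed point of $f$. We use the acyclic approximations a second time to close the gap.

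\begin{proof}[Proof of Theorem~\ref{thm:main}]
To each $\bot$-dinatural $\theta\colon\Gamma\to X_o$ we associate a B\"ohm tree $M(\theta)$, from the root downwards. In the first case of Proposition~\ref{prop:head}, $M(\theta)=\bot$. In the second, uncurry $\psi$ into $\bot$-dinatural transformations $\psi^l\colon(\Gamma,\Gamma_l)\to X_{o_l}$ and put
\[
M(\theta)=x_i\bigl(\lambda\vec y_1.M(\psi^1)\bigr)\cdots\bigl(\lambda\vec y_m.M(\psi^m)\bigr).
\]
If $\theta$ is dinatural, so are all the transformations met in this process, and $M(\theta)$ is total.

For a B\"ohm tree $N$, equation~\eqref{eq:unfold}, Proposition~\ref{prop:sound} and the uniqueness in Proposition~\ref{prop:head} give $M(\sem N)|_n=N|_n$ for all $n$, by induction. So $M(\sem N)=N$.

It remains to prove that $\sem{M(\theta)}=\theta$. Fix $A$ and $k$, and write $j=j_k$, $e=e^{j,U}$ and $r=r^{j,U}$. For $s\in J$, let $\ell(s)$ be the least $n$ such that $j^n(s)=\bot$; it exists by Lemma~\ref{lem:clock}. We claim that
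\begin{equation}\label{eq:truncate}
\theta_{\wA}\bigl(e(a)\bigr)(s)=\sem{M(\theta)|_{\ell(s)}}_A(a)
\end{equation}
for all contexts $\Gamma$, all $o$, all $\bot$-dinatural $\theta\colon\Gamma\to X_o$ and all $a\in\Gamma(A)$. We argue by induction on $\ell(s)$. If $M(\theta)=\bot$, both sides are $\bot$. Otherwise
\[
\theta_{\wA}(e(a))(s)=e(a_i)\bigl(\psi_{\wA}(e(a))\bigr)(s).
\]
For $s=\bot$ this is $\bot$, as required. For $s\in U$, Definition~\ref{def:layered} turns it into
\[
a_i\Bigl(r\bigl(\psi_{\wA}(e(a))\bigr)(js)\Bigr)
=a_i\Bigl(\bigl(\lambda y.\,\psi^l_{\wA}(e(a),e(y))(js)\bigr)_l\Bigr).
\]
Since $\ell(js)=\ell(s)-1$, the induction hypothesis identifies this with
\[
a_i\Bigl(\bigl(\lambda y.\,\sem{M(\psi^l)|_{\ell(s)-1}}_A(a,y)\bigr)_l\Bigr)=\sem{M(\theta)|_{\ell(s)}}_A(a).
\]
This proves~\eqref{eq:truncate}.

Now $\ell(\top)=k$ by Lemma~\ref{lem:clock}. Using Example~\ref{ex:retract}, Lemma~\ref{lem:limit} and~\eqref{eq:truncate} in turn, we obtain
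\[
\theta_A(a)=\theta_{\wA}\bigl(\Gamma(p,\iota)a\bigr)(\top)
=\bigvee_k\theta_{\wA}\bigl(e^{j_k,U}(a)\bigr)(\top)
=\bigvee_k\sem{M(\theta)|_k}_A(a)=\sem{M(\theta)}_A(a).
\]
Together with Proposition~\ref{prop:sound}, this gives both bijections.
\end{proof}

\section{Fixed points, traces and composition}\label{sec:consequences}

Listing the dinatural transformations of a given type is now a matter of listing trees. We begin with the question from which we started, and with the cpo version of the dinatural numbers of Par\'e and Rom\'an~\cite{PR}.

\begin{corollary}\label{cor:fix}
Over $\Cpo$, the least fixed point operator is the only dinatural transformation $(X\to X)\to X$. The dinatural transformations $(X\to X,\,X)\to X$ are $(f,x)\mapsto f^n(x)$, for $n\ge0$, and $(f,x)\mapsto\mu f$.
\end{corollary}
\begin{proof}
The total trees in the first context are just $f(f(\cdots))$. In the second they are this tree and the trees $f^n(x)$.
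\end{proof}

By a theorem of Hasegawa and Hyland (see~\cite{Hasegawa,SP}), the traces on a cartesian monoidal category correspond bijectively to its Conway operators. A Conway operator sends each $f\colon P\times A\to A$ to a map $f^\dagger\colon P\to A$. We need only two of its properties: it is natural in $P$, and for $P=\one$ it satisfies $(hu)^\dagger=h\circ(uh)^\dagger$.

\begin{corollary}
The cartesian monoidal category $\Cpo$ has exactly one trace, the one given by least fixed points.
\end{corollary}
\begin{proof}
Least fixed points are well known to form a Conway operator. Given any Conway operator, let $Y_A=\mathrm{ev}^\dagger$, where $\mathrm{ev}\colon[A\to A]\times A\to A$ is evaluation. Naturality gives $f^\dagger(q)=Y_A(f(q,-))$ for all $f$ and all $q\in P$. Hence $Y$ satisfies~\eqref{eq:rolling}, and Corollary~\ref{cor:fix} applies.
\end{proof}

\paragraph{Composition}
Dinatural transformations over $\Cpo$ do not compose in general. The standard example~\cite{BFSS} feeds the polymorphic identity to the least fixed point operator. The result is the family $\bot$, which non-strict maps do not preserve. We can now see that the appearance of $\bot$ is the only thing that can go wrong.

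\begin{corollary}\label{cor:compose}
Over $\Cpo$, the $\bot$-dinatural transformations between simple types are closed under composition. A composite of dinatural transformations is dinatural if and only if the B\"ohm trees of its components are total.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, a $\bot$-dinatural transformation is the supremum of a chain of denotations of simply typed $\lambda$-terms with constants $\bot$. Composition is continuous, so the same is true of a composite of two such transformations. Each term in the resulting chain has an $\eta$-long normal form, which is a list of finite B\"ohm trees. Its denotation is therefore $\bot$-dinatural, by Proposition~\ref{prop:sound}. Both legs of the hexagon depend continuously on the transformation, so the supremum is $\bot$-dinatural too. The second assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

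\begin{remark}
The theorem of~\cite{Petric,MS} says that a composite is dinatural whenever the graph obtained by glueing the graphs of its factors is acyclic. That condition depends on the types alone, and it is valid in every category. Corollary~\ref{cor:compose} gives, for cpos and simple types, the exact condition on the transformations themselves, and it applies equally when the graph has cycles.
\end{remark}

\paragraph{Changing the category}
The uniqueness of the fixed point operator needs much less than the whole of $\Cpo$. The second part of the next result has an independent proof, in which continuity of the operator is not used.

\begin{proposition}\label{prop:sub}
Let $\mathcal C$ be a full subcategory of $\Cpo$, and let $Y_A\colon[A\to A]\to A$, for $A$ in $\mathcal C$, be functions satisfying~\eqref{eq:rolling}. Then $Y(f)=\mu f$ for all $f$ in each of the following cases:
\begin{enumerate}
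\item every $Y_A$ is continuous, and $\mathcal C$ is closed under $A\mapsto[J\to A]$;
\item every $Y_A$ is monotone, and $\mathcal C$ is closed under binary products and non-empty Scott-closed subsets.
\end{enumerate}
\end{proposition}
\begin{proof}
The first case is Example~\ref{ex:unwind}. For the second, let $f\colon A\to A$ and $L={\downarrow}\mu f$. The set $E=(L\times A)\cup(A\times L)$ is Scott-closed in $A\times A$. Since $f(L)\subseteq L$, the map $f\times f$ restricts to a map $g\colon E\to E$. Let $\pi_1,\pi_2\colon E\to A$ be the projections, and put $\kappa_1(x)=(x,\bot)$ and $\kappa_2(x)=(\bot,x)$. For $n=1,2$ we have $\kappa_nf\pi_n\le g$, and so
\[
Y(g)\ge Y(\kappa_nf\pi_n)=\kappa_n\bigl(Y(f\pi_n\kappa_n)\bigr)=\kappa_n(Y(f)).
\]
Thus both coordinates of $Y(g)$ lie above $Y(f)$. One of them belongs to $L$, so $Y(f)\le\mu f$. Equality holds because $Y(f)$ is a fixed point.
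\end{proof}

The first case includes every full subcategory that contains $J$ and is closed under function spaces. In particular, the dinatural fixed point operator is unique on \emph{complete} lattices, although by~\cite{Simpson} it is not unique on \emph{continuous} lattices.

The full classification also depends on having non-continuous cpos available. The following example, in the spirit of Simpson's counterexample, shows that it fails for Scott domains. We write $\ll$ for the way-below relation, and use its standard properties~\cite{AJ}.

\begin{proposition}\label{prop:exotic}
Over bounded-complete continuous cpos, and over Scott domains, there is a dinatural transformation $(X\to X,\,X)\to X$ that is not the denotation of a B\"ohm tree.
\end{proposition}
\begin{proof}
Put $\theta(f,x)=\bigvee S(f,x)$, where
\[
S(f,x)=\{\,y\mid y\ll f(y)\text{ and } y\ll f^n(x)\text{ for some } n\,\}.
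\]
An element of $S(f,x)$ is way below $f^n(x)$ for all large $n$. Hence $S(f,x)$ contains $\bot$, is closed under binary joins, and equals $S(f,f(x))$. For fixed $y$, the condition $y\in S(f,x)$ is Scott-open in $(f,x)$, so $\theta$ is continuous. Clearly $\theta(f,x)\le f(\theta(f,x))$.

Let $h\colon A\to B$, $u\colon B\to A$ and $y\in S(uh,x)$. Since $y\ll u(h(y))$, all sufficiently large $z\ll h(y)$ satisfy $y\le u(z)$. Each such $z$ belongs to $S(hu,h(x))$, and their supremum is $h(y)$. Therefore $h(\theta(uh,x))\le\theta(hu,h(x))$. Exchanging the roles of $h$ and $u$ gives $u(\theta(hu,h(x)))\le\theta(uh,uh(x))=\theta(uh,x)$. Consequently
\[
\theta(hu,h(x))\le hu\bigl(\theta(hu,h(x))\bigr)\le h\bigl(\theta(uh,x)\bigr),
\]
and $\theta$ is dinatural.

On $\Sier$ we have $\theta(\id,\top)=\top$, which rules out the trees in which $x$ does not occur. On the chain $0<\dots<n+1$, with $f(m)=\min(m+1,n+1)$, we have $\theta(f,0)=n+1$, which rules out $f^n(x)$.
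\end{proof}

\section{Conclusions}

Over cpos, the dinaturality equation accounts exactly for infinitary simply typed $\lambda$-calculus, and in particular it forces recursion to be interpreted by least fixed points. The reason is that acyclic arguments, which firing can dismantle in finitely many steps, approximate all others once the lattice $J$ is available. Proposition~\ref{prop:exotic} shows that the conclusion can fail when $J$ is excluded.

Several questions remain. We do not know a necessary and sufficient condition for the uniqueness of the dinatural fixed point operator on an arbitrary cartesian closed full subcategory of $\Cpo$; Proposition~\ref{prop:sub} and the results of~\cite{Simpson} give sufficient ones. It would also be interesting to classify the dinatural transformations over Scott domains, and to find a language that defines the extra ones. Finally, our types contain neither sums, constants nor quantifiers. With a constant type of booleans, parallel-or is trivially dinatural, so a larger class of trees will be needed there.

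\end{document}
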